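\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Spreading fronts in the bidomain equation]{Wulff shape and logarithmic shift for spreading fronts of the bidomain Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the growth of an excited region under the bidomain Allen--Cahn equation, a basic model for activation fronts in cardiac tissue. The diffusion is anisotropic and nonlocal, and there is no comparison principle. We assume that the Frank diagram has positive curvature and that planar fronts are spectrally stable. Both conditions are verified when the two conductivity tensors are nearly proportional, and the first implies the second for nearly balanced cubic reactions.

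We prove that solutions starting near the characteristic function of a large smooth convex body spread with the Wulff shape, lag behind it by $\frac{N-1}{c}\log t$, and converge uniformly to the travelling wave profile, with a shift that depends continuously on the direction. We also treat unbounded convex sets. In particular, planar fronts are nonlinearly stable in $\R^N$ under bounded perturbations.
\end{abstract}

\maketitle

\section{Introduction}

This paper describes the large time behaviour of spreading solutions of the bidomain Allen--Cahn equation in $\R^N$, $N\ge2$,
\[
u_t=\operatorname{div}(\sigma_i\nabla u_i)+f(u),\qquad \operatorname{div}(\sigma_i\nabla u_i+\sigma_e\nabla u_e)=0,\qquad u=u_i-u_e .
\]
Here $u_i$ and $u_e$ are the intra- and extracellular potentials, and the conductivities $\sigma_i,\sigma_e$ are symmetric positive definite matrices. Eliminating $u_i$ and $u_e$ we get
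\begin{equation}\label{eq:main}
u_t+\cQ u=f(u)\quad\text{in }\R^N\times\R_+,\qquad u(\cdot,0)=u_0,
\end{equation}
where $\cQ$ is the Fourier multiplier with symbol
\[
Q(k)=\frac{(\sigma_ik\cdot k)(\sigma_ek\cdot k)}{(\sigma_i+\sigma_e)k\cdot k}.
\]
We only use that $Q$ is even, homogeneous of degree two, and smooth and positive in $\R^N\setminus\{0\}$. The reaction $f\in C^\infty(\R)$ is bistable: for some $a\in(0,1)$,
\[
f(0)=f(1)=0,\quad f'(0),f'(1)<0,\quad f<0\text{ in }(0,a),\quad f>0\text{ in }(a,1),\quad \int_0^1f>0.
\]

If $\sigma_e$ is a multiple of $\sigma_i$, then \eqref{eq:main} is the usual Allen--Cahn equation up to a linear change of variables. In that case spreading solutions with compactly supported data approach a travelling wave located at $|x|=ct-\frac{N-1}{c}\log t+O(1)$, and the bounded term may depend on the direction \cite{Uchiyama,Yagisita,Roussier}. Du, G\'arriz and Quir\'os \cite{DGQ}, following \cite{DQZ}, obtained the logarithmic correction for doubly nonlinear diffusion. For a local anisotropic Allen--Cahn equation, convergence to the Wulff shape is due to Matano, Mori and Nara \cite{MMN1}. All these equations have a comparison principle.

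In cardiac tissue the conductivities are not proportional. Then $\cQ$ is nonlocal, its heat kernel changes sign and has algebraic tails, and much less is known. A law relating the speed of the front to its curvature was derived by formal asymptotics in \cite{CGR,Keener,BCP}. Mori and Matano \cite{MM} analysed the spectrum of planar fronts for $N=2$. They showed that these are unstable in the directions where the \emph{Frank diagram} $F=\{Q\le1\}$ is not convex, and that instabilities at intermediate wavelengths may occur even if $F$ is convex. Nonlinear stability and instability in a strip were studied in \cite{MMN2}. For spreading fronts, the formal law and the numerical work \cite{MMNS} point to the Wulff shape as the asymptotic shape. As far as we know, this has not been proved for any pair of non-proportional conductivities, and neither has the nonlinear stability of planar fronts in the whole space.

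We prove both facts when $F$ has positive curvature and planar fronts are spectrally stable. For large convex initial sets we also locate the front up to $o(1)$ and identify its profile. Non-convex Frank diagrams and non-convex initial sets are not covered.

Our starting point is the main idea of \cite{DGQ,DQZ}: the curvature acts as a small convection parameter $\gamma$, and the first order variation of the wave speed with $\gamma$ produces the logarithmic shift, leaving an error which is integrable in time. In those papers the idea is carried out with sub- and supersolutions. We replace them by an iteration that corrects the position of the front at regular time intervals.

The corrections are superposed by means of a Cole--Hopf transformation. This transformation was used by de Rijk and van Winden \cite{RW} for bounded perturbations of planar fronts in systems with local diffusion, and logarithms of superposed exponentials describe curved fronts in \cite{HM,MRR}. The analysis of planar fronts by transverse Fourier modes follows a standard scheme; see \cite{Kapitula,MM}.

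\section{Preliminaries and main results}

We first collect some facts about $\cQ$ and about planar fronts. Then we state the results and explain the ideas behind them.

\medskip
\noindent\emph{Notation. } Unless otherwise stated, $\|\cdot\|$ is the supremum norm or the associated operator norm, and $C,\kappa$ are positive constants depending only on $N$, $Q$, $f$ and the order of the derivatives involved. We write $X\asymp Y$ if $Y/C\le X\le CY$. The space of bounded uniformly continuous functions is $BUC$.

\subsection{Well-posedness}
A dyadic decomposition shows that, for scalar or operator-valued functions on $\R^n$,
\begin{equation}\label{eq:fourier}
\|D^iB(k)\|\le C|k|^{2-i}e^{-\kappa|k|^2},\ \ 0\le i\le n+3\quad\Longrightarrow\quad\|\mathcal F^{-1}B(x)\|\le C(1+|x|)^{-n-2}.
\end{equation}
Taking $B=e^{-Q}-e^{-|k|^2}$ we see that $e^{-t\cQ}$ is the convolution with $H_t=t^{-N/2}H(\cdot/\sqrt t)$, where $H\in L^1$. Solutions of \eqref{eq:main} are understood in the mild sense. For $u_0\in L^\infty$ there is a unique one. It belongs to $BUC$ for $t>0$, and it exists as long as it stays bounded.

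The operator $\cQ$ is the Laplacian composed with a Calder\'on--Zygmund operator, and away from the origin its kernel is smooth and homogeneous of degree $-N-2$. Hence
\begin{equation}\label{eq:point}
|\cQ V(x)|\le C\|V\|_{C^3(B_2(x))}+C\int_{|h|>1}\frac{|V(x+h)|}{|h|^{N+2}}\,dh,
\end{equation}
and $\cQ V(x)$ is defined whenever the right-hand side is finite.

We will use the following locality property.

\begin{Lemma}\label{lem:local}
Let $\omega_n^0,\omega_n,F_n$ be nonnegative and uniformly bounded, and assume that
\[
\omega_n(t)\le|H_t|*\omega_n^0+C\int_0^t|H_{t-t'}|*(\omega_n+F_n)(t')\,dt',\qquad0<t\le T.
\]
If $\omega^0_n\to0$ and $F_n\to0$ a.e., then $\omega_n(0,t)\to0$ locally uniformly in $t\in(0,T]$. If $\omega^0_n=0$, the convergence is uniform in $t$.
\end{Lemma}

\begin{proof}
By the lemmas of Fatou and Gronwall, $\limsup\omega_n=0$ everywhere. Insert this in the right-hand side. The kernels $|H_{t-t'}(x)|\one_{\{0<t'<t\}}$, $0\le t\le T$, form a compact subset of $L^1(dx\,dt')$, and $t\mapsto|H_t|$ is continuous in $L^1$ for $t>0$. The result follows.
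\end{proof}

\subsection{Travelling waves}
Let $\phi$ and $c>0$ be the profile and the speed of the one-dimensional wave,
\[
\phi''+c\phi'+f(\phi)=0,\qquad\phi(-\infty)=1,\quad\phi(\infty)=0.
\]
All the derivatives of $\phi$ decay exponentially. Both in $L^2(\R)$ and in $BUC(\R)$, the operator $L=\partial_z^2+c\partial_z+f'(\phi)$ has the simple eigenvalue $0$, and the rest of its spectrum lies in $\{\operatorname{Re}\lambda\le-\kappa\}$ \cite[Section 5.4]{Henry}. The spectral projection is
\[
Pv=\phi'\int\psi v,\qquad\psi=e^{cz}\phi'\Big/\int e^{cz}(\phi')^2,
\]
and $\psi$ decays exponentially.

On functions of $p\cdot x$, the operator $\cQ$ acts as $-Q(p)$ times the second derivative. Thus $\phi(p\cdot x-ct)$ solves \eqref{eq:main} for every $p\in\partial F$. Our first hypothesis is that $F$ has positive curvature, that is,
\begin{equation}\label{H1}\tag{H1}
D^2Q(k)\text{ is positive definite for all }k\ne0.
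\end{equation}
The \emph{Wulff shape} is $\cW=\{r\le1\}$, where
\[
r(x)=\max_{p\in F}p\cdot x.
\]

\noindent\emph{Notation. } For $p\in\partial F$ we write $b=b(p)=\frac12\nabla Q(p)$ and $A=A(p)=\frac12D^2Q(p)$. By homogeneity, $Ap=b$ and $p\cdot b=1$.

\medskip
The function $r^2/2$ is the Legendre transform of $Q/2$. Therefore $r$ is smooth away from $0$, the map $\nabla r:\partial\cW\to\partial F$ is the inverse of $b$, and $D^2r(b)=A^{-1}$ as quadratic forms on $p^\perp$. Moreover, for $v\neq0$ and $p\in\partial F$,
\begin{equation}\label{eq:convex}
r(v)-p\cdot v\asymp r(v)|\nabla r(v)-p|^2\asymp|v-r(v)b|^2/r(v).
\end{equation}

Write $x=zb+y$ with $y\in p^\perp$, and $k=\xi p+l$ with $l\in b^\perp$. Then $k\cdot x=\xi z+l\cdot y$, and
\begin{equation}\label{eq:ml}
Q(\xi p+l)=\xi^2+m_l(\xi),\qquad m_l(\xi)=\int_0^1(1-\tau)D^2Q(\xi p+\tau l)\,l\cdot l\,d\tau .
\end{equation}
In the frame moving with velocity $cb$, the linearization of \eqref{eq:main} at the planar front acts on the transverse mode $e^{il\cdot y}$ as
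\[
L_{p,l}=L-M_l,\qquad M_l=m_l(-i\partial_z).
\]
Our second hypothesis is the spectral stability of planar fronts:
\begin{equation}\label{H2}\tag{H2}
\text{the $L^2$ spectrum of $L_{p,l}$ lies in $\{\operatorname{Re}\lambda<0\}$ for all $p\in\partial F$, $l\in b^\perp\setminus\{0\}$.}
\end{equation}
The next result, proved in Section~\ref{sec:linear}, shows that these hypotheses are met.

\begin{Proposition}\label{prop:suff}
Let $\alpha$ and $\beta$ be the infimum and the supremum of the eigenvalues of $\frac12D^2Q$, and let $M=\sup_{t\ge0}\|e^{tL}\|_{L^2\to L^2}$, which depends only on $f$. If $M(\beta-\alpha)<\beta+\alpha$, then \eqref{H1} and \eqref{H2} hold. In particular:
\begin{itemize}
\item[(i)] For every $f$ and $\sigma_i$, they hold if $\sigma_e$ is close enough to a given positive multiple of $\sigma_i$.
\item[(ii)] For every $Q$ satisfying \eqref{H1}, they hold for $f(u)=u(1-u)(u-a)$ if $a<1/2$ is close enough to $1/2$.
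\end{itemize}
\end{Proposition}

\subsection{Convergence to travelling waves}
We say that a nonempty closed convex set $\Omega\ne\R^N$ is \emph{$R$-round} if it is a union of closed Euclidean balls of radius $R$. For instance, all large dilations of a $C^2$ convex body are $R$-round. This is our main result.

\begin{Theorem}\label{thm:main}
Assume \eqref{H1} and \eqref{H2}. There exist $R,\eps>0$ with the following property. If $\Omega$ is bounded and $R$-round and $\|u_0-\one_\Omega\|\le\eps$, then the solution of \eqref{eq:main} is global, and there is a continuous function $s^\infty$ on the unit sphere such that
\[
\lim_{t\to\infty}\ \sup_{x\ne0}\Big|u(x,t)-\phi\Big(r(x)-ct+\frac{N-1}{c}\log t-s^\infty\Big(\frac{x}{|x|}\Big)\Big)\Big|=0 .
\]
\end{Theorem}

It will follow from a stability theorem which is uniform over all $R$-round sets, bounded or not. Let
\[
d_\Omega(x)=\sup_{p\in\partial F}\ \inf_{y\in\Omega}\,p\cdot(x-y)
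\]
be the signed anisotropic distance to $\partial\Omega$. It equals $\min_{y\in\Omega}r(x-y)$ outside $\Omega$, and $d_{\Omega+\lambda\cW}=d_\Omega-\lambda$ for $\lambda\ge0$.

\begin{Theorem}\label{thm:stab}
Assume \eqref{H1} and \eqref{H2}. Given $\eta>0$ there are $R,\eps,C_\eta>0$ such that for every $R$-round set $\Omega$ there is a smooth function $\Theta_\Omega$ with the following properties.
\begin{itemize}
\item[(i)] For all $x\in\R^N$,
\[
\Big|\Theta_\Omega(x)+\frac2c\log\int_\Omega\frac{e^{-cr(x-y)/2}}{(1+r(x-y))^{(N-1)/2}}\,dy\Big|\le C_\eta .
\]
\item[(ii)] If $u_0\in BUC$ and $\|u_0-\phi(d_\Omega)\|\le\eps$, then the solution of \eqref{eq:main} is global, and there is a continuous function $\Theta$ such that $\|\Theta-\Theta_\Omega\|\le\eta$ and
\[
\|u(\cdot,t)-\phi(\Theta-ct)\|\le\min\{\eta,C_\eta/t\}\quad\text{for all }t>0.
\]
\end{itemize}
\end{Theorem}

\begin{Corollary}
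Assume \eqref{H1} and \eqref{H2}.
\begin{itemize}
\item[(i)] For $u$ as in Theorem~\ref{thm:main} and $\lambda\in(0,1)$ there is $r_0$ such that, for all large $t$,
\[
\Big(ct-\tfrac{N-1}c\log t-r_0\Big)\cW\subset\{u(\cdot,t)\ge\lambda\}\subset\Big(ct-\tfrac{N-1}c\log t+r_0\Big)\cW .
\]
\item[(ii)] Every planar front $\phi(p\cdot x-ct)$, $p\in\partial F$, is Lyapunov stable in $BUC(\R^N)$.
\end{itemize}
\end{Corollary}

Part (i) is immediate. For (ii), take $\Omega=\{p\cdot x\le0\}$ and apply Theorem~\ref{thm:stab} both to the perturbed solution and to the planar front itself.

\subsection{Curvature as convection}
From now on \eqref{H1} and \eqref{H2} are in force, except in the proof of Proposition~\ref{prop:suff}. Rescaling $x$ by $c/2$ and $t$ by $c^2/4$, we may assume that
\[
c=2.
\]

Consider a front located at $\{\theta(x)=2t\}$, with $Q(\nabla\theta)$ close to $1$. We will see in Section~\ref{sec:curved} that, to first order in the curvature,
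\[
-\cQ[\phi(\theta-2t)]\approx Q(\nabla\theta)\phi''+\gamma\phi',\qquad\gamma=\tfrac12D^2Q(\nabla\theta):D^2\theta .
\]
As in \cite{DGQ}, the curvature enters as a convection term, and the wave with convection $\gamma$ has speed $c(\gamma)=2-\gamma$. Measured with $r$, the speed of the front is $2/\sqrt{Q(\nabla\theta)}$. Equating both speeds to first order gives $Q(\nabla\theta)=1+\gamma$.

\medskip
\noindent\emph{Notation. } We extend $A$ to a smooth matrix function on $\R^N$ which equals $\frac12D^2Q$ in $\{Q\ge1/4\}$, and we set
\[
\gamma[\theta]=A(\nabla\theta):D^2\theta,\qquad\cH[\theta]=Q(\nabla\theta)-1-\gamma[\theta],\qquad\phi_1(z)=-\tfrac12z\phi'(z).
\]
The function $\phi_1$ is the first order change of the profile. It solves
\begin{equation}\label{eq:phi1}
L\phi_1=-\phi''-\phi'.
\end{equation}

The function $r+\frac{N-1}2\log r$ solves $\cH[\theta]=0$ up to $O(r^{-2})$, and this explains the logarithmic shift. Besides, the equation $\cH[\theta]=0$ is almost linear in $e^{-\theta}$. Indeed, $Ak\cdot k$ is the second order Taylor polynomial of $Q$ at $p$. So, for $p\in\partial F$ and $\nabla\theta$ bounded,
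\begin{equation}\label{eq:colehopf}
\cH[\theta]=e^{\theta}\big(A(p):D^2-1\big)e^{-\theta}+O\big(|\nabla\theta-p|^3+|\nabla\theta-p||D^2\theta|\big).
\end{equation}
We therefore take $e^{-\theta}$ to be a superposition of waves emitted by point sources (Section~\ref{sec:phase}). Initially the sources fill a convex set. At regular intervals we add weak sources on the current front. They absorb the part of the error that the linearized flow (Section~\ref{sec:linear}) does not damp. This iteration is performed in Section~\ref{sec:conv}.

\section{The operator on a curved front}\label{sec:curved}

Although $\cQ$ is nonlocal, it acts on a slightly curved front as a local operator, up to an error of higher order than the curvature. We denote by $[\,\cdot\,]_{1/2}$ the H\"older seminorm of exponent $1/2$.

\begin{Lemma}\label{lem:curved}
Let $\theta$ and $\gamma$ be smooth, $V=\phi(\theta)+\gamma\phi_1(\theta)$, $\|V\|\le C_1$ and $0<\Lambda\le1$. Assume that $1/2\le Q(\nabla\theta(x))\le2$ and that, in the ball with centre $x$ and radius $2+\Lambda^{-1/2}$,
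\[
|D^2\theta|+|\gamma|\le C_1\Lambda^{4/5},\qquad[D^2\theta]_{1/2}+|D^3\theta|+\sum_{i=1}^3|D^i\gamma|\le C_1\Lambda .
\]
Then, with a constant that depends also on $C_1$,
\[
\big|\cQ V+Q(\nabla\theta)\big(\phi''(\theta)+\gamma\phi_1''(\theta)\big)+\gamma[\theta]\phi'(\theta)\big|\le C\Lambda\quad\text{at }x.
\]
\end{Lemma}

\begin{proof}
Let $z=\theta(x)$, $p=\nabla\theta(x)$, $B=D^2\theta(x)$ and $\ell(h)=z+p\cdot h$. We compare $V(x+h)$ with
\[
V_0(h)=\phi(\ell)+\tfrac12(Bh\cdot h)\phi'(\ell)+\gamma(x)\phi_1(\ell).
\]
Integrating along lines parallel to $p$, we have for any $g\in L^1(\R)$
\begin{equation}\label{eq:slab}
\int_{|h|\le2\varrho}|g(\ell(h))|\,dh\le C\varrho^{N-1}\|g\|_{L^1}.
\end{equation}
In particular $\cQ V_0(0)$ is defined.

The identity $\cQ[\Psi(\ell)](0)=-Q(p)\Psi''(z)$ holds for Schwartz functions $\Psi$. By \eqref{eq:point} it extends to smooth functions with linear growth. We take $\Psi'=\phi$ and differentiate twice in $p$, which is allowed by \eqref{eq:slab}. This gives $\cQ[h_ih_j\phi'(\ell)](0)=-\partial_{ij}Q(p)\phi'(z)$. Hence
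\[
-\cQ V_0(0)=Q(p)\big(\phi''(z)+\gamma(x)\phi_1''(z)\big)+\gamma[\theta](x)\phi'(z).
\]

It remains to apply \eqref{eq:point} to $V(x+\cdot)-V_0$. Put $\tau(h)=\theta(x+h)-\ell(h)$. The difference is the sum of
\begin{align*}
I_1&=\phi(\ell+\tau)-\phi(\ell)-\tau\phi'(\ell),& I_2&=(\tau-\tfrac12Bh\cdot h)\phi'(\ell),\\
I_3&=(\gamma(x+h)-\gamma(x))\phi_1(\ell),& I_4&=\gamma(x+h)(\phi_1(\ell+\tau)-\phi_1(\ell)).
\end{align*}
In $C^3(B_2)$, the terms $I_1,I_4$ are $O(\Lambda^{8/5})$ and the terms $I_2,I_3$ are $O(\Lambda)$.

Consider next the part of the annulus $\varrho\le|h|\le2\varrho$, $\varrho\ge1$, where $|h|\le\Lambda^{-1/2}$. There $|\tau|\le\bar\tau:=C\Lambda^{4/5}\varrho^2$ and $|\tau-\frac12Bh\cdot h|\le C\Lambda\varrho^{5/2}$. The quantity $|I_1|$ is bounded by each of
\[
\bar\tau\int_{-\bar\tau}^{\bar\tau}|\phi''(\ell+\tau')|\,d\tau',\qquad\bar\tau|\phi'(\ell)|+\int_{-\bar\tau}^{\bar\tau}|\phi'(\ell+\tau')|\,d\tau'.
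\]
By \eqref{eq:slab}, the integrals of $|I_1|,\dots,|I_4|$ over this set are at most $C\varrho^{N-1}$ times
\[
\min\{\bar\tau^2,\bar\tau\}\le\bar\tau^{5/4},\qquad\Lambda\varrho^{5/2},\qquad\Lambda\varrho,\qquad\Lambda^{4/5}\bar\tau,
\]
respectively. Each of these is at most $C\Lambda\varrho^{5/2}$. So the annulus contributes at most $C\Lambda\varrho^{-1/2}$ to \eqref{eq:point}, and this is summable over dyadic $\varrho$.

Finally, for $|h|>\Lambda^{-1/2}$ we use $|V-V_0|\le C+C\Lambda^{4/5}|h|^2|\phi'(\ell)|$. This region contributes at most $C\Lambda+C\Lambda^{13/10}$.
\end{proof}

\section{Linear analysis of planar fronts}\label{sec:linear}

We first prove Proposition~\ref{prop:suff}, and then turn spectral stability into an estimate in the supremum norm.

\begin{proof}[Proof of Proposition~\ref{prop:suff}]
Since $M\ge1$, the assumption gives $\alpha>0$. By \eqref{eq:ml}, $\alpha|l|^2\le m_l\le\beta|l|^2$. Thus $L_{p,l}$ differs from $L-\frac{\alpha+\beta}2|l|^2$ by an operator of $L^2$ norm at most $\frac{\beta-\alpha}2|l|^2$, and
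\[
\|e^{tL_{p,l}}\|_{L^2\to L^2}\le M\exp\Big(-\tfrac12\big(\beta+\alpha-M(\beta-\alpha)\big)|l|^2t\Big).
\]
This gives \eqref{H2}.

The hypotheses are invariant under linear changes of variables, so in (i) we may take $\sigma_i=I$. Then $\beta/\alpha$ is close to $1$.

In (ii), as $a\to1/2$ the coefficients of $L$ converge uniformly to those of a nonpositive self-adjoint operator for which $0$ is a simple isolated eigenvalue. This eigenvalue does not move with $a$. Writing $e^{tL}-P$ as a contour integral in $\{\operatorname{Re}\lambda\le-\kappa\}$, we see that $e^{tL}$ converges in norm, uniformly in $t\ge0$. Hence $M\to1$.
\end{proof}

In the rest of this section, operators in the variable $z$ act on $BUC(\R)$, and all estimates are uniform in $p\in\partial F$.

\begin{Lemma}\label{lem:modes}
We have $\|D_l^iM_l\|\le C|l|^{2-i}$ for $i\ge0$, and $\|e^{tL_{p,l}}\|\le Ce^{-\kappa|l|^2t}$. Moreover, for bounded $l$,
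\[
e^{tL_{p,l/\sqrt t}}\longrightarrow e^{-Al\cdot l}P\quad\text{in norm as }t\to\infty .
\]
\end{Lemma}

\begin{proof}
Let $\tilde m_l(\xi)=m_l(\xi)-Al\cdot l$. For $\xi\neq0$ we have $\tilde m_l(\xi)=\xi^2E(l/\xi)$, where $E(l)=Q(p+l)-1-Al\cdot l$ is smooth on $b^\perp$ and is $O(|l|^3)$ at the origin. Thus, for $|l|=1$, all derivatives of $\tilde m_l(\xi)$ in $(\xi,l)$ are $O((1+|\xi|)^{-1})$. So $D_l^i\tilde m_l\in H^2(\R)$, and its inverse Fourier transform is integrable against $1+|z|$. The bounds for $M_l$ follow by homogeneity.

\emph{Small $l$.} Here $M_l$ is a bounded perturbation of $L$ of size $O(|l|^2)$. Therefore
\[
e^{tL_{p,l}}=e^{\lambda(l)t}P_l+O(e^{-\kappa t}),\quad P_l=P+O(|l|^2),\quad\lambda(l)=-\int\psi M_l\phi'+O(|l|^4).
\]
Since $|\tilde m_l(\xi)|\le C|l|^2\min\{1,|l|/|\xi|\}$, Parseval's identity gives $\lambda(l)=-Al\cdot l+o(|l|^2)$. This proves the decay for small $l$, and also the limit.

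\emph{Large $l$.} We claim that $\|e^{t(\partial_z^2-M_l)}\|\le Ce^{-\kappa|l|^2t}$. By scaling we may take $|l|=1$. Then the claim is clear for $t\le1$, and for $t\ge1$ the symbol $e^{-tQ(\xi p+l)}$ has norm $O(e^{-\kappa t})$ in $H^1(\R)$. The term $2\partial_z$ generates translations, and $f'(\phi)$ is bounded. Gronwall's lemma gives the decay for large $l$.

\emph{Intermediate $l$.} By compactness, and since $L_{p,l}$ is sectorial, it is enough to show that every $\lambda$ in the $L^2$ resolvent set is in the $BUC$ resolvent set. We use the argument of Combes and Thomas \cite{CT}. Let $\omega(z)=(1+\epsilon^2(z-z_0)^2)^{-1/2}$, so that $|\omega(z)/\omega(z')-1|\le\epsilon|z-z'|$. Then $\omega L_{p,l}\omega^{-1}-L_{p,l}$ is $O(\epsilon)$ from $H^2$ to $L^2$. For $\epsilon$ small and $g$ bounded, the equation $(\lambda-L_{p,l})v=g$ thus has a unique solution in $\omega^{-1}H^2$, a space that does not depend on $z_0$. This solution satisfies $|v(z_0)|\le C_\lambda\|\omega g\|_{L^2}\le C_{\lambda,\epsilon}\|g\|$ for every $z_0$, as required.
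\end{proof}

\noindent\emph{Notation. } $\cN_t$ is the probability density on $p^\perp$ proportional to $e^{-A^{-1}y\cdot y/(4t)}$. Since $Ab^\perp=p^\perp$, its Fourier transform at $l\in b^\perp$ is $e^{-tAl\cdot l}$.

\begin{Lemma}\label{lem:planar}
Let $v_t+\cQ v=f'(\phi(z_0+p\cdot x-2t))v$, with $v(\cdot,0)=v_0\in BUC$ and $\|v_0\|\le1$. Then $\|v(\cdot,t)\|\le C$ for all $t\ge0$, and
\[
v(0,t)-\phi'(z_0-2t)\int_\R\int_{p^\perp}\psi(z)\,\cN_t(y)\,v_0\big((z-z_0)b-y\big)\,dy\,dz\longrightarrow0
\]
as $t\to\infty$, uniformly in $p$, $z_0$ and $v_0$.
\end{Lemma}

\begin{proof}
In the coordinates $x=(z-z_0+2t)b+y$, the solution operator is the Fourier multiplier in $y$ with operator-valued symbol $e^{tL_{p,l}}$. We rescale $y$ by $\sqrt t$ and define
\[
B_t(l)=e^{tL_{p,l/\sqrt t}}-e^{-Al\cdot l}P-e^{-|l|^2}(e^{tL}-P).
\]
By Duhamel's formula, a derivative of $e^{tL_{p,l}}$ of order $i\ge1$ in $l$ is a sum of integrals over $j$ ordered times, $1\le j\le i$, with $j$ factors that are derivatives of $M_l$. By Lemma~\ref{lem:modes}, each integral is at most $Ct^j|l|^{2j-i}e^{-\kappa|l|^2t}$. Also $\|e^{tL_{p,l}}-e^{tL}\|\le Ct|l|^2$.

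So $B_t$ satisfies the hypothesis of \eqref{eq:fourier} with $n=N-1$, uniformly in $t>0$, and $\|\mathcal F^{-1}B_t(y)\|\le C(1+|y|)^{-N-1}$. This gives the uniform bound.

By Lemma~\ref{lem:modes}, $B_t(l)\to0$ as $t\to\infty$. Hence $\int\|B_t\|\,dl\to0$, and $\mathcal F^{-1}B_t\to0$ uniformly. By dominated convergence, $\int\|\mathcal F^{-1}B_t\|\,dy\to0$. Since $e^{tL}\to P$, the result follows.
\end{proof}

\section{The position of the front}\label{sec:phase}

We now construct approximate solutions of $\cH[\theta]=0$. We treat in turn a point source, sources filling a convex set, and sources lying on a front.

\subsection{Point sources}
Let $\nu(p)=|p|^{-1}\int_{p^\perp}e^{-A^{-1}y\cdot y/2}\,dy$. We fix $\Gamma\in C^\infty(\R^N)$ such that
\[
\Gamma=r+\frac{N-1}2\log r+\log\nu(\nabla r)\quad\text{for }r\ge1,
\]
and we set $G=e^{-\Gamma}$. Thus $G\asymp e^{-r}(1+r)^{-(N-1)/2}$. For $p\in\partial F$ we put
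\[
\varpi_p(v)=\Big(\frac{1+r(v)-p\cdot v}{1+r(v)}\Big)^{1/2}\le C,\qquad G_z(y)=|p|^{-1}e^zG(zb+y),\quad y\in p^\perp .
\]
Note that $dx=|p|^{-1}dz\,dy$ in the coordinates $x=zb+y$.

\begin{Lemma}\label{lem:G}
Uniformly in $p\in\partial F$:
\begin{itemize}
\item[(a)] $\|G_z\|_{L^1}\le C$ for $z\ge0$, and $\|G_z-\cN_{z/2}\|_{L^1}\to0$ as $z\to\infty$.
\item[(b)] For all $v\in\R^N$ and $i\ge0$,
\[
\big|D_h^i\big(e^{p\cdot h}G(v+h)\big)\big|_{h=0}\le CG(v)\varpi_p(v)^i,\qquad\big|(A(p):D^2-1)G(v)\big|\le CG(v)\varpi_p(v)^3 .
\]
\end{itemize}
\end{Lemma}

\begin{proof}
(a) We have $r(zb+\sqrt z\,y)-z\to\frac12A^{-1}y\cdot y$ as $z\to\infty$. By \eqref{eq:convex}, $r(zb+y)-z\ge\kappa|y|^2/(z+|y|)$. The claims follow by dominated convergence and the choice of $\nu$.

(b) By \eqref{eq:convex}, $|\nabla\Gamma-p|\le C\varpi_p$. For $i\ge2$, $|D^i\Gamma|\le C(1+r)^{1-i}\le C\varpi_p^i$. This gives the first bound.

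Next, $\frac12\nabla Q(\nabla r)=x/r$, and $x\cdot\nabla[\nu(\nabla r)]=0$ by homogeneity. Hence, for large $r$,
\[
Q(\nabla\Gamma)=1+\frac{N-1}r+O(r^{-2}),\qquad\gamma[\Gamma]=\operatorname{div}\frac xr+O(r^{-2})=\frac{N-1}r+O(r^{-2}).
\]
So $|\cH[\Gamma]|\le C(1+r)^{-2}\le C\varpi_p^3$. The second bound follows from \eqref{eq:colehopf}.
\end{proof}

\subsection{Convex sets of sources}
Let $K\ne\R^N$ be a nonempty closed convex set which is a union of translates of $\cW$. No constant below depends on $K$. We define
\[
w_0=G*\one_K,\qquad\theta_0=-\log w_0,\qquad\delta(x)=\min_{y\in K}r(x-y).
\]
For $x\notin K$, let $\bar x$ be the point where the minimum is attained, and let $p(x)=\nabla r(x-\bar x)=\nabla\delta(x)$. Then
\begin{equation}\label{eq:support}
p(x)\cdot(x-y')\ge\delta(x)\quad\text{for all }y'\in K.
\end{equation}
For $x\in K$ we take any $p(x)\in\partial F$. We abbreviate $\varpi(x,y)=\varpi_{p(x)}(x-y)$.

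The set $K$ lies in the half-space \eqref{eq:support} and contains a translate of $\cW$ through $\bar x$. By Lemma~\ref{lem:G}(a),
\begin{equation}\label{eq:theta.delta}
\delta-C\le\theta_0\le\delta+\tfrac{N-1}2\log(1+\delta)+C\quad\text{in }\R^N.
\end{equation}

\begin{Lemma}\label{lem:K}
For $y'\in K$ let $\sigma(y')=r(x-y')-\delta(x)\ge0$. Then
\begin{gather}
\int_KG(x-y')e^{\sigma(y')/2}\,dy'\le Cw_0(x),\label{eq:exp}\\
\int_KG(x-y')\varpi(x,y')^i\,dy'\le Cw_0(x)(1+\delta(x))^{-i/2},\qquad i\ge0.\label{eq:momK}
\end{gather}
Moreover, $|\nabla\theta_0-p(x)|\le C(1+\delta)^{-1/2}$ and $|D^i\theta_0|\le C(1+\delta)^{-i/2}$ for $i\ge2$.
\end{Lemma}

\begin{proof}
Put $\bar x=x$ if $x\in K$. The function $\sigma$ is convex and vanishes at $\bar x$. So $y''=(\bar x+y')/2\in K$ satisfies $\sigma(y'')\le\sigma(y')/2$, and therefore $G(x-y')e^{\sigma(y')/2}\le CG(x-y'')$. Changing variables gives \eqref{eq:exp}.

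We have $\varpi(x,y')^2\le C(1+\sigma(y'))/(1+\delta(x))$, by \eqref{eq:support} if $x\notin K$ and trivially otherwise. Hence \eqref{eq:momK} follows from \eqref{eq:exp}. Together with Lemma~\ref{lem:G}(b), it yields
\begin{equation}\label{eq:w0}
\big|D^i_h\big(e^{p(x)\cdot h}w_0(x+h)\big)\big|_{h=0}\le Cw_0(x)(1+\delta(x))^{-i/2}.
\end{equation}
Taking logarithms we get the bounds for $\theta_0$.
\end{proof}

\subsection{Sources on a front}
We fix a continuous function $\tilde\psi$, supported in an interval $[-\ell_0,\ell_0]$, such that
\begin{equation}\label{eq:psitilde}
\|\phi'\|\,\|\psi-\tilde\psi\|_{L^1}\le1/20.
\end{equation}
For $s>0$ let
\[
\Sigma_s=\{|\theta_0-s|\le\ell_0\},\qquad\rho^s(x)=1+(\theta_0(x)-s)_+ .
\]

\begin{Lemma}\label{lem:shell}
There is $s_0$ such that, for $s\ge s_0$, $i\ge0$ and $x\in\R^N$,
\[
\int_{\Sigma_s}G(x-y)w_0(y)\varpi(x,y)^i\,dy\le Cw_0(x)\,\rho^s(x)^{-i/2}\min\{1,e^{\theta_0(x)-s}\}.
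\]
\end{Lemma}

\begin{proof}
If $\theta_0(x)\le s$, the result is clear, because $w_0\le Ce^{-s}$ on $\Sigma_s$. So let $\theta_0(x)>s$, and write $\rho=\rho^s(x)$, $p=p(x)$, $b=b(p)$. By \eqref{eq:theta.delta}, $s/2\le\delta\le2s$ on $\Sigma_s$ if $s_0$ is large.

Fix $y'\in K$ and consider the convex function
\[
\Xi(y)=r(x-y)+r(y-y')-\delta(x)\ge\sigma(y').
\]
It can be written as a sum of nonnegative terms in two ways:
\begin{align}
\Xi&=[r(x-y)-p\cdot(x-y)]+[r(y-y')-p\cdot(y-y')]+[p\cdot(x-y')-\delta(x)],\label{eq:Xi1}\\
\Xi&=[r(x-y)-\delta(x)+\delta(y)]+[r(y-y')-\delta(y)].\label{eq:Xi2}
\end{align}
We estimate the measure of $E_n=\Sigma_s\cap\{\Xi\le n\}$ for integers $n\ge1$.

\emph{Step 1: distances.} We claim that, for $y\in E_n$,
\begin{equation}\label{eq:dist}
s/2\le r(y-y')\le2s+n,\qquad\rho/C\le1+r(x-y)\le C(\rho+n).
\end{equation}
The first two inequalities come from \eqref{eq:Xi2}, and the third from $|\nabla\theta_0|\le C$. For the last one, \eqref{eq:Xi2} gives $r(x-y)\le\delta(x)-\delta(y)+n$. If $n\ge s/4$, we conclude by \eqref{eq:theta.delta}. If $n<s/4$, then on the segment $[y,x]$ we have
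\[
\delta\ge\delta(x)-r(x-y)\ge\delta(y)-n\ge s/4,
\]
and hence $|\nabla(\theta_0-\delta)|\le Cs^{-1/2}$ there. Thus $r(x-y)\le\theta_0(x)-\theta_0(y)+n+\frac12r(x-y)$, and the claim follows.

\emph{Step 2: width.} By \eqref{eq:convex}, \eqref{eq:Xi1} and \eqref{eq:dist}, $E_n$ lies within distance $Cn\sqrt\rho$ of the line $x+\R b$, and within distance $Cn\sqrt s$ of the line $y'+\R b$.

\emph{Step 3: length.} We claim that every line parallel to $b$ meets $E_n$ in a set of length at most $Cn$. Let $y\in E_n$. By \eqref{eq:support} at the point $y$ and \eqref{eq:Xi2}, we have $r(y-y')-p(y)\cdot(y-y')\le n$. By \eqref{eq:Xi1}, the same holds with $p$ in place of $p(y)$. So \eqref{eq:convex} gives $|p(y)-p|\le C\sqrt{n/s}$.

Thus, if $n\le\kappa s$ with $\kappa$ small, then $b\cdot\nabla\theta_0\ge1/2$ on $E_n$. The line meets $\{\Xi\le n\}$ in an interval. On this interval $\theta_0$ can cross $[s-\ell_0,s+\ell_0]$ only once, and the length is at most $4\ell_0$. If $n>\kappa s$, then $E_n$ has diameter at most $Cn$, by \eqref{eq:dist}.

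\emph{Step 4: conclusion.} Steps 2 and 3 give $|E_n|\le Cn^N\min\{\rho,s\}^{(N-1)/2}$. On the part of $E_n$ where $\Xi\ge n-1$ we have
\[
G(x-y)G(y-y')\le C(\rho s)^{-(N-1)/2}e^{-\delta(x)-n},\qquad\varpi(x,y)^2\le Cn/\rho .
\]
Since $1+\delta(x)\le C\max\{\rho,s\}$, summing over $n\ge\sigma(y')$ gives
\[
\int_{\Sigma_s}G(x-y)G(y-y')\varpi(x,y)^i\,dy\le\frac{C\rho^{-i/2}e^{-\delta(x)-3\sigma(y')/4}}{(1+\delta(x))^{(N-1)/2}}\le C\rho^{-i/2}G(x-y')e^{\sigma(y')/2}.
\]
We finish by integrating in $y'\in K$ and using \eqref{eq:exp}.
\end{proof}

For $2t\ge s_0$ and $v$ bounded, we define the \emph{correction}
\[
\mathcal Z_tv=-\frac1{w_0}\,G*\big(w_0\,\tilde\psi(\theta_0-2t)\,v\big).
\]
Multiply the numerator and the denominator by $e^{p(x)\cdot h}$ and differentiate. By Lemmas~\ref{lem:G}(b) and~\ref{lem:shell}, \eqref{eq:w0}, and the inequality $\rho^{2t}\le C(1+\delta)$, we get
\begin{equation}\label{eq:Z}
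|D^i\mathcal Z_tv|\le C\|v\|\,(\rho^{2t})^{-i/2}\min\{1,e^{\theta_0-2t}\},\qquad i\ge0.
\end{equation}

\section{Convergence}\label{sec:conv}

\subsection{The linearized flow on one time interval}
Let $\mathcal S(t,t')$ be the evolution operator in $BUC$ of
\[
v_t+\cQ v=f'(\phi(\theta_0-2t))v.
\]
The next lemma says that, after a long time, what is left of a perturbation is the displacement of the front described by $\mathcal Z$.

\begin{Lemma}\label{lem:step}
There are $C_0\ge1$ and $T_0$ with the following property. For every $T\ge T_0$ there is $t_*(T)$, independent of $K$, such that for $t'\ge t_*(T)$
\begin{gather*}
\|\mathcal S(t,t')\|\le C_0\quad\text{if }t'\le t\le t'+T,\\
\|\mathcal S(t'+T,t')v+\phi'(\theta_0-2t'-2T)\,\mathcal Z_{t'}v\|\le\tfrac14\|v\|.
\end{gather*}
\end{Lemma}

\begin{proof}
Fix $T$. Take arbitrary sequences of sets $K_n$, times $t_n'\to\infty$, points $x_n$, and functions $v_n$ with $\|v_n\|\le1$. It is enough to check the bounds at $x_n$ for large $n$. After a translation, $x_n=0$. Let $z_n=\theta_0(0)-2t_n'$ and $p_n=p(0)$.

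If $\theta_0(0)\ge t_n'$, then $\delta(0)\to\infty$, and Lemma~\ref{lem:K} gives
\begin{equation}\label{eq:flat}
\theta_0(x)-2t_n'-(z_n+p_n\cdot x)\to0\quad\text{locally uniformly.}
\end{equation}
Otherwise, both $\theta_0(x)-2t'_n$ and $z_n+p_n\cdot x$ tend to $-\infty$. In either case,
\[
f'(\phi(\theta_0(x)-2t_n'-2t))-f'(\phi(z_n+p_n\cdot x-2t))\to0\quad\text{pointwise.}
\]
By Lemma~\ref{lem:local}, $\mathcal S(t_n'+t,t_n')v_n$ differs at $x=0$ by $o(1)$, uniformly in $t\in[0,T]$, from the solution in Lemma~\ref{lem:planar} with data $p_n,z_n,v_n$. This gives the first bound, with $C_0$ independent of $T$.

If $T$ is large, we also obtain for large $n$
\[
\big|\mathcal S(t_n'+T,t_n')v_n(0)-\phi'(z_n-2T)Y_n\big|\le\tfrac1{20},
\]
where $Y_n=\iint\psi(z)\cN_T(y)v_n((z-z_n)b-y)\,dy\,dz$ and $b=b(p_n)$. It remains to show that
\begin{equation}\label{eq:goal}
|\phi'(z_n-2T)|\,\big|Y_n+\mathcal Z_{t'_n}v_n(0)\big|\le\tfrac3{20}.
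\end{equation}
By \eqref{eq:Z}, the second factor is bounded independently of $T$. So there is $\ell_1$, independent of $T$, such that \eqref{eq:goal} holds whenever $|z_n-2T|\ge\ell_1$.

If $|z_n-2T|\le\ell_1$, then \eqref{eq:flat} holds. We have
\[
-\mathcal Z_{t_n'}v_n(0)=\int G(-x)e^{\theta_0(0)-\theta_0(x)}\tilde\psi(\theta_0(x)-2t_n')v_n(x)\,dx,
\]
and the integrand is bounded by $C_TG(-x)$. By dominated convergence,
\[
-\mathcal Z_{t_n'}v_n(0)=\iint\tilde\psi(z)\,G_{z_n-z}(y)\,v_n((z-z_n)b-y)\,dy\,dz+o(1).
\]
In this integral $|z_n-z-2T|\le\ell_0+\ell_1$. By Lemma~\ref{lem:G}(a), $\|G_{z_n-z}-\cN_T\|_{L^1}$ is as small as we wish if $T$ is large. Together with \eqref{eq:psitilde}, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Approximate solutions}
Let $T\ge1$, let $t_0$ be large, and set $t_j=t_0+jT$ and $\rho_j=\rho^{2t_j}$. Suppose that we are given $v_0,\dots,v_{k-1}\in BUC$, with norms $\eps_j=\|v_j\|$, and that $\sum\eps_j\le\mathcal E$ with $\mathcal E$ small. In this subsection no constant depends on $T$, $t_0$ or $k$. We define
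\[
\zeta_j=\mathcal Z_{t_j}v_j,\qquad w_k=w_0\Big(1+\sum_{j<k}\zeta_j\Big),\qquad\theta_k=-\log w_k,\qquad\gamma_k=\gamma[\theta_k],
\]
and
\[
U_k(x,t)=\phi(\theta_k(x)-2t)+\gamma_k(x)\,\phi_1(\theta_k(x)-2t).
\]

We write $\theta_k=\theta_0-\sum_{j<k}g_j$, where $g_j=\log(w_{j+1}/w_j)$. Since $\rho_j$ decreases with $j$, estimate \eqref{eq:Z} gives
\begin{equation}\label{eq:g}
|D^ig_j|\le C\eps_j\rho_j^{-i/2},\qquad|g_j|\le C\eps_je^{\theta_0-2t_j},\qquad|g_j-\zeta_j|\le C\mathcal E\eps_j .
\end{equation}

Let $n_i=(1+\delta)^{-i/2}+\sum_{j<k}\eps_j\rho_j^{-i/2}$. Then $|\nabla\theta_k-p(x)|\le Cn_1$ and $|D^2\theta_k|\le Cn_2$. Lemmas~\ref{lem:G}(b), \ref{lem:K} and~\ref{lem:shell} give
\[
|(A(p(x)):D^2-1)w_k|\le Cn_3w_0\quad\text{at }x.
\]
By H\"older's inequality, $n_1^3+n_1n_2+n_2^2\le Cn_3$. So \eqref{eq:colehopf} yields
\begin{equation}\label{eq:H}
|\cH[\theta_k]|+\gamma_k^2\le Cn_3 .
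\end{equation}
We will also use that, for $t\ge t_j+1$,
\begin{equation}\label{eq:peetre}
e^{-\kappa|\theta_0-2t|}\rho_j^{-i/2}\le C(t-t_j)^{-i/2},\qquad e^{-\kappa|\theta_0-2t|}(1+\delta)^{-i/2}\le Ct^{-i/2}.
\end{equation}

\begin{Lemma}\label{lem:res}
For $t\ge t_k$, the residual $\mathcal R_k=\partial_tU_k+\cQ U_k-f(U_k)$ satisfies
\[
\|\mathcal R_k(\cdot,t)\|\le C\Lambda,\qquad\Lambda:=t^{-5/4}+\sum_{j<k}\eps_j(t-t_j)^{-5/4}.
\]
\end{Lemma}

\begin{proof}
Fix $t$. For a function $\theta$, let
\[
\mathcal M[\theta]=Q(\nabla\theta)(\phi''+\gamma[\theta]\phi_1'')+\gamma[\theta]\phi',
\]
with the profiles evaluated at $\theta-2t$. We claim that
\begin{equation}\label{eq:claim}
\|\cQ U_k+\mathcal M[\theta_k]\|\le C\Lambda .
\end{equation}
Assume this. Since $Q(\nabla\theta_k)=1+\gamma_k+\cH[\theta_k]$, we get
\[
\mathcal R_k=-(\phi''+2\phi'+f(\phi))-\gamma_k(\phi''+\phi'+L\phi_1)+O\big(e^{-\kappa|\theta_0-2t|}(|\cH[\theta_k]|+\gamma_k^2)+\Lambda\big).
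\]
The first two terms vanish, by the equation for $\phi$ and \eqref{eq:phi1}. The last one is $O(\Lambda)$, by \eqref{eq:H} and \eqref{eq:peetre}.

We now prove \eqref{eq:claim} at a point $x$. If $|\theta_0(x)-2t|>t$, then $U_k$ is exponentially close to a constant in $C^3(B_{\kappa t}(x))$. By \eqref{eq:point}, $|\cQ U_k(x)|\le Ct^{-2}$, while $\mathcal M[\theta_k](x)$ is exponentially small.

Let now $|\theta_0(x)-2t|\le t$. We first remove each $g_j$ from the region near its sources. Let $\chi$ be smooth, with $\chi=0$ in $(-\infty,1/2]$ and $\chi=1$ in $[1,\infty)$. Put
\[
\tau_j=t-t_j,\qquad\chi_j=\chi\big((\theta_0-2t_j)/\tau_j\big),\qquad\tilde\theta=\theta_0-\sum_{j<k}\chi_jg_j,
\]
and let $\tilde U$ be defined as $U_k$, with $\tilde\theta$ in place of $\theta_k$. Where $\chi_j\ne1$ we have $\theta_0-2t\le-\tau_j$. By the exponential decay of $\phi'$, $\phi_1$ and their derivatives,
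\[
\|U_k-\tilde U\|_{C^3(\R^N)}+\|\mathcal M[\theta_k]-\mathcal M[\tilde\theta]\|\le C\sum_{j<k}\eps_je^{-\kappa\tau_j}\le C\Lambda .
\]
In view of \eqref{eq:point}, it is enough to prove \eqref{eq:claim} for $\tilde U$ and $\tilde\theta$.

By \eqref{eq:g} and Lemma~\ref{lem:K}, $|D^i(\chi_jg_j)|\le C\eps_j\tau_j^{-i/2}$ in the whole space. The ball with centre $x$ and radius $2+\Lambda^{-1/2}\le2+t^{5/8}$ lies in $\{\theta_0\ge t/2\}$, where $|D^i\theta_0|\le Ct^{-i/2}$ for $i\ge2$. Interpolating each summand of $\tilde\theta$ separately, we find that in this ball
\[
[D^2\tilde\theta]_{1/2}+\sum_{i=3}^5|D^i\tilde\theta|\le C\Lambda,\qquad|D^2\tilde\theta|\le C\Big(t^{-1}+\sum_{j<k}\eps_j\tau_j^{-1}\Big)\le C\Lambda^{4/5},
\]
the last step by H\"older's inequality. The corresponding bounds for $\gamma[\tilde\theta]$ follow. Finally, $|\nabla\tilde\theta(x)-p(x)|\le C(t^{-1/2}+\mathcal E)$ is small. So Lemma~\ref{lem:curved} applies to $\tilde\theta-2t$ and $\gamma[\tilde\theta]$, and gives the claim.
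\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We will choose, in this order, a large $T$, a small $B$, a large $t_0\ge\max\{10T,t_*(T)\}$, a large $R$ and a small $\eps$. Since the equation is autonomous, we prescribe the initial datum at time $t_0$.

\emph{Step 1: the initial error.} The set $\cW$ has positive curvature. By Blaschke's rolling theorem \cite[Section 3.2]{Schneider}, a ball of radius $R$ is a union of translates of $\kappa R\cW$. Hence $\Omega=K_0+\kappa R\cW$ for some closed convex set $K_0$. We take
\[
K=K_0+(\kappa R-2t_0)\cW,
\]
so that $\delta=d_\Omega+2t_0$ outside $K$.

Let $t_0\le\delta(x)\le3t_0$. The set $K$ lies between the half-space \eqref{eq:support} and a translate of $(\kappa R-2t_0)\cW$ tangent to it at $\bar x$. Therefore, as $R\to\infty$,
\[
w_0(x)-\int_{\delta(x)}^\infty e^{-z}\|G_z\|_{L^1}\,dz\to0
\]
uniformly. By Lemma~\ref{lem:G}(a), $\theta_0-\delta$ is as small as we wish in this region if first $t_0$ and then $R$ are large. Outside this region, \eqref{eq:theta.delta} shows that $\phi(\theta_0-2t_0)$ and $\phi(d_\Omega)$ are both close to $1$ or both close to $0$. Also $\|\gamma_0\phi_1(\theta_0-2t_0)\|\le C/t_0$. Thus, given $B$, we can arrange that $\|u_0-U_0(\cdot,t_0)\|\le10^{-9/8}B$.

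We define recursively $v_k=u(\cdot,t_k)-U_k(\cdot,t_k)$. We will prove by induction that $u$ exists up to time $t_k$ and that
\begin{equation}\label{eq:ind}
\eps_k=\|v_k\|\le B(k+10)^{-9/8}.
\end{equation}
Assume this up to the index $k$. Then we may take $\mathcal E=CB$.

\emph{Step 2: evolution in $[t_k,t_{k+1}]$.} Let $J_k=\int_{t_k}^{t_{k+1}}\|\mathcal R_k\|\,dt$. By Lemma~\ref{lem:res} and \eqref{eq:ind},
\begin{equation}\label{eq:J}
J_k\le CTt_k^{-5/4}+CT^{-1/4}\sum_{j<k}\eps_j(k-j)^{-5/4}\le C\big(t_0^{-1/8}+T^{-1/4}B\big)(k+10)^{-9/8}.
\end{equation}
We have $\|U_k-\phi(\theta_0-2t)\|\le C(B+t_0^{-1})$. So $v=u-U_k$ solves
\[
v_t+\cQ v=f'(\phi(\theta_0-2t))v+\mathcal F-\mathcal R_k,\qquad|\mathcal F|\le C(|v|+B+t_0^{-1})|v|,
\]
as long as $|v|\le1$. For given $T$, we take $B$ and $t_0^{-1}$ so small that $T(B+t_0^{-1/8})$ is below a suitable constant. Then Duhamel's formula, Lemma~\ref{lem:step} and a continuity argument show that $u$ exists up to $t_{k+1}$, and that
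\begin{gather}
\|v(\cdot,t)\|\le2C_0(\eps_k+J_k)\quad\text{for }t_k\le t\le t_{k+1},\label{eq:v}\\
\|v(\cdot,t_{k+1})-\mathcal S(t_{k+1},t_k)v_k\|\le\tfrac18\eps_k+(C_0+1)J_k.\label{eq:v2}
\end{gather}

\emph{Step 3: the correction.} We have $\theta_{k+1}=\theta_k-g_k$ and, by \eqref{eq:g}, $|\gamma_{k+1}-\gamma_k|\le C\eps_k\rho_k^{-1/2}$. Using \eqref{eq:g} and \eqref{eq:peetre} we get, at time $t_{k+1}$,
\[
\big\|U_{k+1}-U_k+\phi'(\theta_0-2t_{k+1})\zeta_k\big\|\le C(T^{-1/2}+B+t_0^{-1})\eps_k\le\tfrac18\eps_k .
\]
Since $v_{k+1}=v(\cdot,t_{k+1})-(U_{k+1}-U_k)(\cdot,t_{k+1})$, Lemma~\ref{lem:step} and \eqref{eq:v2} give
\[
\eps_{k+1}\le\tfrac12\eps_k+(C_0+1)J_k .
\]
The constants in \eqref{eq:J} and $C_0$ do not depend on $T$. Therefore, if $T$ is large and $t_0^{-1/8}$ is small compared with $B$,
\[
\eps_{k+1}\le\tfrac34B(k+10)^{-9/8}\le B(k+11)^{-9/8}.
\]
This closes the induction.

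\emph{Step 4: the limit.} By \eqref{eq:g} and \eqref{eq:ind}, $\theta_k$ converges uniformly to a continuous function $\theta_\infty$, and $\|\theta_\infty-\theta_0\|\le CB$. Let $t\in[t_k,t_{k+1}]$. By \eqref{eq:J} and \eqref{eq:v},
\[
\|u-U_k\|\le CB(k+10)^{-9/8}.
\]
By \eqref{eq:peetre},
\[
\|\gamma_k\phi_1(\theta_k-2t)\|\le\frac Ct+C\sum_{j<k}\frac{\eps_j}{k-j}\le\frac Ct+\frac{CB}{k+1}.
\]
By the first two bounds in \eqref{eq:g},
\[
\|\phi(\theta_\infty-2t)-\phi(\theta_k-2t)\|\le C\sum_{j\ge k}\eps_je^{-\kappa(t_j-t)_+}\le CB(k+10)^{-9/8}.
\]
Returning to the original origin of time, and taking $B$ small in terms of $\eta$, we obtain (ii) with
\[
\Theta=\theta_\infty-2t_0,\qquad\Theta_\Omega=\theta_0-2t_0 .
\]

Finally, $K\subset\Omega$, and every point of $\Omega$ is within distance $Ct_0$ of a translate of $\cW$ contained in $K$. Hence $\one_K\le\one_\Omega\le C\,\one_K*\one_{B_{Ct_0}}$. So $G*\one_\Omega$ and $w_0$ are comparable, with constants depending on $t_0$. This is (i).
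\end{proof}

\subsection{Logarithmic shift}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R_1,\eps_1$ be given by Theorem~\ref{thm:stab} with $\eta=1$.

\emph{Step 1: formation of the front.} Let $\bar u(z,t)$ solve $\bar u_t=\bar u_{zz}+f(\bar u)$ with $\bar u(\cdot,0)=\one_{(-\infty,0]}$. By Fife and McLeod \cite{FM}, $\bar u(z,t)-\phi(z-2t-z_0)\to0$ uniformly as $t\to\infty$, for some $z_0$. We fix $t'$ and $\lambda>0$ such that $\|\bar u(\cdot,t')-\phi(\cdot-\lambda)\|\le\eps_1/2$. We claim that, if $R$ is large and $\eps$ is small, then $u$ exists up to time $t'$ and
\begin{equation}\label{eq:formation}
\|u(\cdot,t')-\bar u(d_\Omega,t')\|\le\eps_1/2 .
\end{equation}

To prove it, we modify $f$ outside $[-M_1,M_1]$, where $M_1=4\|H\|_{L^1}$, so that it becomes globally Lipschitz. For $\eps\le1$ there is $t''\in(0,t')$, independent of $\Omega$, such that $|u|\le M_1$ for $t\le t''$.

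Take $R_n$-round sets $\Omega_n$ with $R_n\to\infty$, data with $\|u_{0,n}-\one_{\Omega_n}\|\to0$, and points $x_n$. Along a subsequence, $d_n=d_{\Omega_n}(x_n)$ has a limit in $[-\infty,\infty]$. If the limit is finite, then $\Omega_n-x_n$ lies between a half-space $\{d_n+p_n\cdot x\le0\}$, with $p_n\in\partial F$, and a ball of radius $R_n$ tangent to it at bounded distance from the origin. If the limit is infinite, we take any $p_n\in\partial F$. In both cases, along a further subsequence,
\[
u_{0,n}(x_n+x)-\one_{\{d_n+p_n\cdot x\le0\}}\to0\quad\text{a.e.}
\]
The function $\bar u(d_n+p_n\cdot x,t)$ solves \eqref{eq:main}. By Lemma~\ref{lem:local}, $u_n(x_n,t)-\bar u(d_n,t)\to0$ uniformly in $t\in[t'',t']$. This proves \eqref{eq:formation}. It also shows that $|u|\le M_1$ up to time $t'$, so the modification of $f$ plays no role.

Thus $\|u(\cdot,t')-\phi(d_{\Omega+\lambda\cW})\|\le\eps_1$. The set $\Omega+\lambda\cW$ is bounded, and it is $R_1$-round if $R\ge R_1$. So Theorem~\ref{thm:stab} applies from time $t'$ on. With the notation of its proof, there is a constant $\lambda'$ such that
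\begin{equation}\label{eq:limit}
\|u(\cdot,t)-\phi(\theta_\infty-2t+\lambda')\|\to0\quad\text{as }t\to\infty .
\end{equation}

\emph{Step 2: the far field.} Now $K$ and the shells $\Sigma_{2t_j}$ are bounded. So $w_k=G*\mu_k$, where $\mu_k$ is bounded and compactly supported. For bounded $y$, we have $G(x-y)/G(x)=e^{\nabla r(x)\cdot y}+O(1/|x|)$. Hence
\[
\frac{w_k(x)}{G(x)}-S_k(\nabla r(x))\to0\quad\text{as }|x|\to\infty,\qquad S_k(p)=\int e^{p\cdot y}\mu_k(y)\,dy .
\]
The functions $S_k$ are continuous on $\partial F$, and they are positive because $w_k\ge w_0/2$. Moreover, $\|\log S_k-\log S_j\|\le\|\theta_k-\theta_j\|$. So $\log S_k$ converges uniformly to a continuous function $\log S$, and
\[
\theta_\infty(x)=r(x)+\frac{N-1}2\log r(x)+\log\frac{\nu(\nabla r(x))}{S(\nabla r(x))}+o(1)\quad\text{as }|x|\to\infty .
\]
Since $\nabla r$ is homogeneous of degree zero, we may define
\[
s^\infty=\log\frac{S(\nabla r)}{\nu(\nabla r)}-\frac{N-1}2\log2-\lambda'
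\]
on the unit sphere. Where $|r(x)-2t|\le\sqrt t$, the two quantities
\[
\theta_\infty(x)-2t+\lambda'\qquad\text{and}\qquad r(x)-2t+\frac{N-1}2\log t-s^\infty(x/|x|)
\]
differ by $o(1)$ as $t\to\infty$. Elsewhere they both tend to $+\infty$ or both tend to $-\infty$, uniformly. Together with \eqref{eq:limit}, this proves the theorem for $c=2$. Undoing the scaling turns $(N-1)/2$ into $(N-1)/c$.
\end{proof}

\end{document}
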